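\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Radial NLS on the disc: a short proof]{Almost sure global well posedness for the radial nonlinear Schr\"odinger equation on the unit disc: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bourgain and Bulut that the Galerkin approximations of the radial defocusing NLS on the disc converge almost surely, globally in time, for data in the support of the Gibbs measure. The proof pairs a maximal bound, obtained from the invariance of the truncated measures, with an elementary smoothing estimate. The nonlinearity is estimated by H\"older's inequality alone, so every real power is allowed. The argument also gives a rate of convergence, and it covers the focusing cubic equation with small mass.
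\end{abstract}
\maketitle

\section{Introduction}

This note concerns radial solutions of the initial value problem
\begin{align}
\left\lbrace\begin{array}{rl}iu_t+\Delta u&=F(u):=\pm|u|^{\alpha}u,\\
u|_{t=0}&=\phi\end{array}\right.\label{nls}
\end{align}
on the unit disc $B\subset\mathbb{R}^2$, with Dirichlet boundary conditions. Here $\alpha>0$, and the upper sign is the defocusing one. The associated Hamiltonian is
\begin{align*}
H(u)=\frac12\int_B|\nabla u|^2dx\pm\frac{1}{\alpha+2}\int_B|u|^{\alpha+2}dx.
\end{align*}

Let $(e_n)_{n\geq1}$ be the real, $L^2$-normalized radial Dirichlet eigenfunctions, with $-\Delta e_n=z_n^2e_n$ and $0<z_1<z_2<\cdots$. For real $K\geq1$, let $P_K$ be the orthogonal projection onto the span of $\{e_n:z_n\leq K\}$. For each integer $N\geq1$, the truncated equation
\begin{align}
\left\lbrace\begin{array}{rl}i\partial_tu_N+\Delta u_N&=P_NF(u_N),\\
u_N|_{t=0}&=P_N\phi\end{array}\right.\label{trunc}
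\end{align}
is a Hamiltonian ODE on the range of $P_N$ with a $C^1$ vector field. It conserves $H$ and the $L^2$ norm, so its solutions are global. We take the random data
\begin{align}
\phi=\frac1\pi\sum_{n\geq1}\frac{g_n(\omega)}{z_n}e_n,\label{data}
\end{align}
where the $g_n$ are independent complex Gaussians with density $\pi^{-1}e^{-|g|^2}$ on a probability space $(\Omega,\PP)$. The law of $\phi$ is the free measure, which has the same null sets as the defocusing Gibbs measure.

The use of Gibbs measures to construct global solutions goes back to Bourgain \cite{B}, following Lebowitz, Rose and Speer \cite{LRS}. On the disc, Tzvetkov \cite{T1,T2} constructed the dynamics for $\alpha<2$, and then for $\alpha<4$ in the defocusing case. Bourgain and Bulut \cite{BB} proved the almost sure convergence of $(u_N)$ for all $\alpha\in2\mathbb{N}$. Their proof uses $X^{s,b}$ spaces, lattice point counting, a bilinear estimate based on eigenfunction correlations, and the fractional product rule. Forlano and Wang \cite{FW} gave a second construction by means of a random averaging operator ansatz, which also yields the flow property and a fine description of the solution. For recent work on the three-dimensional ball, see \cite{BCST}.

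\subsection{Main results}

Our aim is to prove the main theorem of \cite{BB} without any of these tools. We obtain it in the following slightly stronger form.

\begin{theorem}\label{thm1}
Let $\alpha>0$ be real, and let $u_N$ solve the defocusing equation \eqref{trunc} with data \eqref{data}. Almost surely there is a function $u_*$ such that, for every $T<\infty$ and $s<\frac12$, the full sequence $(u_N)$ converges to $u_*$ in $C([0,T];H^s(B))$. Moreover, for $0\leq s<\frac12$ and $\epsilon>0$,
\begin{align*}
\|u_N-u_*\|_{C([0,T];H^s)}\leq C(\omega,\alpha,T,s,\epsilon)\,N^{s-\frac12+\epsilon}.
\end{align*}
\end{theorem}

The limit solves \eqref{nls} and is unique in an explicit class (Remark \ref{rem-unique}). The proof of Theorem \ref{thm1} has two ingredients:
\begin{itemize}
\item[(i)] a probabilistic bound for $u_N$ in $L^p_xL^\infty_t$, with the supremum in time \emph{inside} the spatial norm (Proposition \ref{prop-max});
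\item[(ii)] a linear estimate from $L_x^{3/2}L_t^2$ to $L_x^3L_t^2$, which loses no derivatives and whose constant is made small by a weight $e^{-\lambda t}$ (Lemma \ref{lem-smooth}).
\end{itemize}
The difference of two solutions obeys a linear equation with a potential of size $|u_N|^\alpha+|u_M|^\alpha$. By (i) this potential lies in $L_x^3L_t^\infty$, so H\"older's inequality closes the estimate in (ii). In \cite{BB} the a priori bounds have finite time exponents and are paired with an $L^4_t$ estimate that loses a small amount of regularity. The bilinear analysis there serves to recover this loss, which does not arise here.

Several ideas are borrowed. From \cite{BB} we keep the overall scheme: invariance supplies space-time bounds, the difference of two truncations may grow by a factor that is small compared with a power of $N$, and non-dyadic truncations are reached by a bootstrap with an intermediate frequency cutoff. Time regularity is deduced from the equation and invariance as in, for example, Bringmann and Staffilani \cite[Section 4]{BS}. Estimate (ii) is of Kato's type \cite{K}, and its reduction to a resolvent bound follows Bourgain, Burq and Zworski \cite[Section 2.2]{BBZ}; for radial functions on the disc the resolvent bound is just the triangle inequality. The pairing of smoothing and maximal estimates is familiar from Kenig, Ponce and Vega \cite{KPV}. Our contribution is the observation that (i) holds and that, with (ii), it suffices.

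The same proof gives the second theorem of \cite{BB}.

\begin{theorem}\label{thm2}
Let $\alpha=2$, and let $u_N$ solve the focusing equation \eqref{trunc} with data \eqref{data}. If $\rho>0$ is small enough, the conclusions of Theorem \ref{thm1} hold almost surely on the event $\{\|\phi\|_{L^2}\leq\rho\}$.
\end{theorem}

\subsection*{Outline of the paper}
Section 2 collects standard facts on eigenfunctions and Gibbs measures. Sections 3 and 4 contain (i) and (ii), respectively. Theorem \ref{thm1} is proved in Section 5, and Theorem \ref{thm2} in Section 6.

\section{Preliminaries}

\subsection{Notation}
Fix $0<T<\infty$. All functions are radial, and $\|f\|_{H^s}=\|(\sqrt{-\Delta})^sf\|_{L^2}$. In $L^r_xL^q_t$ the time norm is taken first, over $[0,T]$ unless stated otherwise. Note that $\|f\|_{L^\infty_tL^2_x}\lesssim\|f\|_{L^r_xL^\infty_t}$ for $r\geq2$. Constants may depend on $\alpha$, $T$ and the exponents involved, but not on frequency parameters, $t$, $x$ or $\omega$.

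\subsection{Eigenfunction estimates}
The function $e_n$ is a multiple of $J_0(z_n|x|)$, where $z_n$ is the $n$th positive zero of the Bessel function $J_0$. We use the classical facts (see \cite{W} or \cite[Section 2]{T1})
\begin{gather*}
z_1>1,\qquad z_n=\pi(n-\tfrac14)+O(\tfrac1n),\\
|J_0(r)|\lesssim\min(1,r^{-1/2}),\qquad \|J_0(z_n|\cdot|)\|_{L^2(B)}\sim n^{-1/2}.
\end{gather*}
They imply $P_1=0$, $z_n\sim n$, and
\begin{align}
|z_n-z_m|&\gtrsim|n-m|,\label{gap}\\
|e_n(x)|&\lesssim\min(n^{1/2},|x|^{-1/2})\leq n^{\frac12-\sigma}|x|^{-\sigma},\qquad 0\leq\sigma\leq\tfrac12.\label{efn}
\end{align}
From \eqref{efn} and the Cauchy-Schwarz inequality,
\begin{align}
\|e_n\|_{L^3}\lesssim1,\qquad\|P_Kf\|_{L^\infty}\lesssim K\|f\|_{L^2}.\label{bern}
\end{align}

\subsection{Gaussian estimates}
Let $K\geq1$, let $S$ be a finite subset of $\{n:z_n>K\}$, and let $\phi_S$ be the part of the sum \eqref{data} with $n\in S$. By \eqref{efn}, $\phi_S(x)$ is a centered Gaussian of variance $\lesssim|x|^{-2\sigma}\sum_{n\gtrsim K}n^{-1-2\sigma}$. Hence
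\begin{align}
\|\phi_S(x)\|_{L^q(\PP)}\lesssim(K|x|)^{-\sigma},\qquad 0<\sigma\leq\tfrac12,\quad q<\infty.\label{gauss}
\end{align}
Take $K=1$ and $\sigma=1/q$, and integrate the $q$th power in $x$. This gives the first of the bounds
\begin{align}
\sup_S\,\E\|\phi_S\|_{L^q}^q<\infty,\qquad\E\sup_N\|P_N\phi\|_{L^q}^q<\infty,\qquad 2\leq q<\infty.\label{doob}
\end{align}
The second follows by Doob's inequality, since $(\|P_N\phi\|_{L^q})_N$ is a submartingale.

\subsection{Invariance of the truncated Gibbs measures}
The law of $P_N\phi$ has density proportional to $\exp(-\frac\beta2\|\nabla v\|_{L^2}^2)$ on the range of $P_N$, with $\beta=2\pi^2$. (Another normalization of \eqref{data} would only change $\beta$.) In the defocusing case, set
\begin{align*}
R_N=\exp\Big(-\frac{\beta}{\alpha+2}\|P_N\phi\|_{L^{\alpha+2}}^{\alpha+2}\Big)\leq1.
\end{align*}
By Liouville's theorem and conservation of $H$, the flow of \eqref{trunc} preserves $e^{-\beta H(v)}dv$. In other words, for every Borel function $\Phi\geq0$ and every $t$,
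\begin{align}
\E\big[R_N\Phi(u_N(t))\big]=\E\big[R_N\Phi(P_N\phi)\big].\label{inv}
\end{align}

To treat all $N$ at once, we use the finite measure
\begin{align*}
d\nu=\big(\inf_NR_N\big)\,d\PP.
\end{align*}
Its density is almost surely positive by \eqref{doob}, so \emph{it suffices to prove Theorem \ref{thm1} $\nu$-almost everywhere}. Since $d\nu\leq R_Nd\PP$ and $\sup_N\E R_N^2<\infty$, applying \eqref{inv} to $\Phi^q$ and using Cauchy-Schwarz gives
\begin{align}
\|\Phi(u_N(t))\|_{L^q(\nu)}\lesssim\|\Phi(P_N\phi)\|_{L^{2q}(\PP)},\qquad 1\leq q<\infty.\label{transfer}
\end{align}
Sections 3--5 use only that $\nu$ is a finite measure satisfying \eqref{transfer}. The sign of $F$ plays no further role.

\section{A probabilistic maximal estimate}

Invariance controls $u_N$ at each fixed time. Passing to the supremum in time costs a fixed power of the frequency, which is harmless after taking the $q$th root of a high moment.

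\begin{proposition}\label{prop-max}
Let $2\leq r<\infty$, $0<\delta<\min(\frac12,\frac2r)$ and $1\leq q<\infty$. Then, for all $K,N\geq1$,
\begin{align*}
\Big\|\,\|(1-P_K)u_N\|_{L^r_xL^\infty_t}\Big\|_{L^q(\nu)}\lesssim K^{-\delta}.
\end{align*}
\end{proposition}

\begin{proof}
Choose $\sigma$ with $\delta<\sigma<\min(\frac12,\frac2r)$. As $\nu$ is finite, we may assume that $q\geq r$ and $4/q\leq\sigma-\delta$. Fix $x\in B\setminus\{0\}$ and put
\begin{align*}
y(t)=(P_{2K}-P_K)u_N(t,x).
\end{align*}
The equation \eqref{trunc} and the second bound in \eqref{bern} give
\begin{align*}
|y'(t)|\lesssim K^3\|u_N(t)\|_{L^2}+K\|u_N(t)\|_{L^{2\alpha+2}}^{\alpha+1}.
\end{align*}
Therefore \eqref{transfer}, combined with \eqref{gauss} and \eqref{doob}, yields for every $t$
\begin{align*}
\|y(t)\|_{L^q(\nu)}\lesssim(K|x|)^{-\sigma},\qquad\|y'(t)\|_{L^q(\nu)}\lesssim K^3.
\end{align*}
Now integrate the inequality
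\begin{align*}
\sup_{0\leq t\leq T}|y(t)|^q\leq|y(0)|^q+q\int_0^T|y(t)|^{q-1}|y'(t)|\,dt
\end{align*}
with respect to $\nu$. By H\"older's inequality and $(K|x|)^\sigma\leq K$,
\begin{align*}
\int\sup_t|y|^q\,d\nu\lesssim(K|x|)^{-\sigma q}+K^3(K|x|)^{-\sigma(q-1)}\lesssim K^4(K|x|)^{-\sigma q}.
\end{align*}
Thus $\|\sup_t|y|\,\|_{L^q(\nu)}\lesssim K^{-\delta}|x|^{-\sigma}$. Since $q\geq r$ and $|x|^{-\sigma}\in L^r(B)$, Minkowski's inequality gives
\begin{align*}
\Big\|\,\|(P_{2K}-P_K)u_N\|_{L^r_xL^\infty_t}\Big\|_{L^q(\nu)}\lesssim K^{-\delta}.
\end{align*}
Summing this bound over $K,2K,4K,\dots$ completes the proof.
\end{proof}

\section{Smoothing and the estimate on the nonlinearity}

This section is deterministic. Time norms are taken over $[0,\tau]$, where $0<\tau\leq T$, and the constants do not depend on $\tau$.

\begin{lemma}\label{lem-smooth}
Let $f\in L^2([0,\tau]\times B)$, and let $w$ solve $iw_t+\Delta w=P_Nf$ with $w(0)=0$. Then, uniformly in $N\geq1$ and $\lambda\geq1$,
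\begin{align}
\|e^{-\lambda t}w\|_{L^3_xL^2_t}&\lesssim\lambda^{-1/2}\|e^{-\lambda t}f\|_{L^{3/2}_xL^2_t},\label{sm1}\\
\|e^{-\lambda t}w\|_{L^\infty_tL^2_x}&\lesssim\|e^{-\lambda t}f\|_{L^{3/2}_xL^2_t}.\label{sm2}
\end{align}
\end{lemma}

\begin{proof}
Extend $f$ by zero to $t\in\mathbb{R}$, and extend $w$ by solving the equation. Then $w$ is bounded and vanishes for $t\leq0$. The functions $W=e^{-\lambda t}w$ and $G=e^{-\lambda t}f$ satisfy
\begin{align}
iW_t+\Delta W+i\lambda W=P_NG.\label{damped}
\end{align}
Taking the Fourier transform in time, we find
\begin{align*}
\widehat W(\xi)=-\sum_{z_n\leq N}\frac{\langle\widehat G(\xi),e_n\rangle}{\xi+z_n^2-i\lambda}\,e_n.
\end{align*}
Given $\xi\in\mathbb{R}$, choose $m$ minimizing $|\xi+z_m^2|$. By \eqref{gap}, for all $n$,
\begin{align*}
2|\xi+z_n^2|\geq|z_n^2-z_m^2|\geq|z_n-z_m|^2\gtrsim(n-m)^2.
\end{align*}
Since $\|e_n\|_{L^3}\lesssim1$, the triangle and H\"older inequalities give
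\begin{align*}
\|\widehat W(\xi)\|_{L^3_x}\lesssim\sum_{k\in\mathbb{Z}}\frac{1}{\lambda+k^2}\,\|\widehat G(\xi)\|_{L^{3/2}_x}\lesssim\lambda^{-1/2}\|\widehat G(\xi)\|_{L^{3/2}_x}.
\end{align*}
Applying Minkowski's inequality twice (note that $\frac32\leq2\leq3$), we obtain
\begin{align*}
\|\widehat W\|_{L^3_xL^2_\xi}\leq\|\widehat W\|_{L^2_\xi L^3_x}\lesssim\lambda^{-1/2}\|\widehat G\|_{L^2_\xi L^{3/2}_x}\leq\lambda^{-1/2}\|\widehat G\|_{L^{3/2}_xL^2_\xi}.
\end{align*}
Plancherel's theorem at each fixed $x$ now gives \eqref{sm1}.

By \eqref{damped} and $P_NW=W$, we also have $\frac{d}{dt}\|W\|_{L^2}^2\leq2\int_B|G||W|\,dx$. Hence $\|W\|_{L^\infty_tL^2_x}^2\leq2\|G\|_{L^{3/2}_xL^2_t}\|W\|_{L^3_xL^2_t}$, and \eqref{sm2} follows from \eqref{sm1}.
\end{proof}

From now on we set
\begin{align*}
p=3(\alpha+1),\qquad\|u\|_{X_\tau}=\Big\|\sup_{0\leq t\leq\tau}|u(t,x)|\Big\|_{L^p_x}.
\end{align*}
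The only nonlinear estimate we need follows from the pointwise inequality $|F(u)-F(v)|\lesssim(|u|+|v|)^\alpha|u-v|$. Since $3\alpha\leq p$, the function $\sup_t(|u|+|v|)^\alpha$ has $L^3_x$ norm $\lesssim\Lambda^\alpha$, where $\Lambda=1+\|u\|_{X_\tau}+\|v\|_{X_\tau}$. By H\"older's inequality,
\begin{align}
\|e^{-\lambda t}(F(u)-F(v))\|_{L^{3/2}_xL^2_t}\lesssim\Lambda^\alpha\|e^{-\lambda t}(u-v)\|_{L^3_xL^2_t}.\label{nonlin}
\end{align}

\begin{proposition}\label{prop-stab}
Let $u_N$ and $u_M$, with $N\leq M$, solve \eqref{trunc} for the same $\phi$, and let $\Lambda=1+\|u_N\|_{X_\tau}+\|u_M\|_{X_\tau}$. Then
\begin{align*}
\|u_M-u_N\|_{L^\infty_tL^2_x}\leq\exp(C\Lambda^{2\alpha})\,\|(1-P_N)u_M\|_{L^3_xL^\infty_t}.
\end{align*}
\end{proposition}

\begin{proof}
Write $u_M-u_N=w+h$, with $w=P_Nu_M-u_N$ and $h=(1-P_N)u_M$. Since $P_NP_M=P_N$,
\begin{align*}
iw_t+\Delta w=P_Nf,\qquad w(0)=0,\qquad f=F(u_M)-F(u_N).
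\end{align*}
Let $A=\|e^{-\lambda t}f\|_{L^{3/2}_xL^2_t}$, which is finite. By \eqref{nonlin} and \eqref{sm1}, there is $C_1\geq1$ such that, for all $\lambda\geq1$,
\begin{align*}
A\leq C_1\Lambda^\alpha\big(\lambda^{-1/2}A+\|h\|_{L^3_xL^\infty_t}\big).
\end{align*}
The choice $\lambda=4C_1^2\Lambda^{2\alpha}$ gives $A\leq2C_1\Lambda^\alpha\|h\|_{L^3_xL^\infty_t}$. By \eqref{sm2},
\begin{align*}
\|w+h\|_{L^\infty_tL^2_x}\lesssim(e^{\lambda T}\Lambda^\alpha+1)\|h\|_{L^3_xL^\infty_t},
\end{align*}
which proves the claim.
\end{proof}

\section{Proof of Theorem \ref{thm1}: convergence of the truncated solutions}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $0<\epsilon<\frac18$. In this proof $N\geq4$ is a power of $2$, $M$ is any integer in $[N,2N]$, and $K=N^{1/4}$. Consider the bounds
\begin{align}
\|u_N\|_{X_T}&\leq(\log N)^{\frac1{4\alpha}},\label{g1}\\
\max_M\|(1-P_N)u_M\|_{L^3_xL^\infty_t}&\leq N^{-\frac12+\epsilon},\label{g2}\\
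\max_M\|(1-P_K)u_M\|_{X_T}&\leq K^{-\frac1p}.\label{g3}
\end{align}
We apply Proposition \ref{prop-max} with $(r,\delta)=(p,\frac1p)$, $(3,\frac{1-\epsilon}2)$ and $(p,\frac3{2p})$, respectively, recalling for \eqref{g1} that $P_1=0$. By Chebyshev's inequality and a union bound in $M$, the set where one of the three bounds fails has $\nu$-measure
\begin{align*}
\lesssim_q(\log N)^{-\frac q{4\alpha}}+N^{1-\frac{q\epsilon}2}+N^{1-\frac q{8p}}.
\end{align*}
For large $q$ this is summable over the powers of $2$. By the Borel-Cantelli lemma, for $\nu$-almost every $\omega$ the bounds \eqref{g1}--\eqref{g3} hold for all large $N$. Fix such an $\omega$.

For large $N$ and $M\in[N,2N]$, consider the continuous function
\begin{align*}
D(\tau)=\max_{0\leq t\leq\tau}\|u_M(t)-u_N(t)\|_{L^2},\qquad0\leq\tau\leq T.
\end{align*}
By \eqref{g2}, $D(0)=\|(1-P_N)u_M(0)\|_{L^2}<N^{-1/4}$. Suppose that $D(\tau)\leq N^{-1/4}$ for some $\tau\in(0,T]$. We split $u_M-u_N$ at frequency $K$, and use \eqref{bern} for the low frequencies and \eqref{g3} for the high frequencies of both $u_M$ and $u_N$. This gives
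\begin{align}
\|u_M-u_N\|_{X_\tau}\lesssim KD(\tau)+K^{-1/p}\lesssim1.\label{split}
\end{align}
Together with \eqref{g1}, this shows that $\Lambda^{2\alpha}\lesssim\sqrt{\log N}$ in Proposition \ref{prop-stab}. That proposition and \eqref{g2} then give
\begin{align*}
D(\tau)\leq e^{C\sqrt{\log N}}N^{-\frac12+\epsilon}\leq N^{-\frac12+2\epsilon}<N^{-\frac14},
\end{align*}
once $N$ exceeds a threshold independent of $M$ and $\tau$. Thus $D$ never reaches the value $N^{-1/4}$, and we conclude that
\begin{align}
D(T)\leq N^{-\frac12+2\epsilon}.\label{final}
\end{align}

Since $u_M-u_N$ has frequencies at most $2N$, it follows that
\begin{align*}
\max_{N\leq M\leq2N}\|u_M-u_N\|_{C([0,T];H^s)}\lesssim N^{s-\frac12+2\epsilon},\qquad0\leq s<\tfrac12-2\epsilon.
\end{align*}
The right side is summable over the powers of $2$. Hence the full sequence $(u_M)$ is Cauchy in $C([0,T];H^s)$, and its limit $u_*$ satisfies $\|u_M-u_*\|_{C([0,T];H^s)}\lesssim M^{s-\frac12+2\epsilon}$ for all large $M$. Letting $T$ run through the positive integers and $\epsilon$ through the rationals in $(0,\frac18)$, we obtain one exceptional null set for all $T$ and $s$.
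\end{proof}

\begin{remark}\label{rem-unique}
The limit $u_*$ is the unique radial solution in $C([0,T];L^2)\cap X_T$ of
\begin{align}
u(t)=e^{it\Delta}\phi-i\int_0^te^{i(t-t')\Delta}F(u(t'))\,dt'.\label{duhamel}
\end{align}
Indeed, \eqref{split} and \eqref{final} bound $\|u_M-u_N\|_{X_T}$ by a negative power of $N$, so $u_N\to u_*$ in $X_T$ as well. Thus $F(u_N)\to F(u_*)$ in $L^3_xL^\infty_t\subset L^\infty_tL^2_x$, and we may pass to the limit in the Duhamel formula for \eqref{trunc}.

If $v$ is another solution of \eqref{duhamel} in this class, apply \eqref{sm1} to $P_N(u_*-v)$ and let $N\to\infty$. Fatou's lemma and \eqref{nonlin} give
\begin{align*}
\|e^{-\lambda t}(u_*-v)\|_{L^3_xL^2_t}\lesssim\lambda^{-1/2}\Lambda^\alpha\|e^{-\lambda t}(u_*-v)\|_{L^3_xL^2_t}<\infty,
\end{align*}
with $\Lambda=1+\|u_*\|_{X_T}+\|v\|_{X_T}$. Taking $\lambda$ large shows that $v=u_*$.
\end{remark}

\section{The focusing cubic case}

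Let $\alpha=2$, take the focusing sign, and redefine
\begin{align*}
R_N=\exp\Big(\frac\beta4\|P_N\phi\|_{L^4}^4\Big)\chi_{\{\|P_N\phi\|_{L^2}\leq\rho\}},\qquad d\nu=\big(\inf_NR_N\big)\,d\PP.
\end{align*}
The identity \eqref{inv} still holds, because the $L^2$ norm is conserved. Also $\inf_NR_N\geq1$ on $\{\|\phi\|_{L^2}\leq\rho\}$. The next proposition shows that $\nu$ is finite and satisfies \eqref{transfer}. Sections 3--5 then apply without change and prove Theorem \ref{thm2}.

\begin{proposition}\label{prop-foc}
If $\rho>0$ is small enough, then $\sup_N\E R_N^2<\infty$.
\end{proposition}

Integrability of this kind was proved in \cite{BB}, and the sharp mass threshold for the existence of the Gibbs measure was found in \cite{OST,X}. We include a proof, using the frequency splitting of \cite{B,BB} and two standard inequalities. The first is Ladyzhenskaya's inequality $\|v\|_{L^4}^2\lesssim\|v\|_{L^2}\|\nabla v\|_{L^2}$ for $v\in H^1_0(B)$. The second is Gaussian concentration \cite[Theorem 5.6]{BLM}: if $\Psi$ is an $L$-Lipschitz function of a standard Gaussian vector in $\mathbb{R}^k$, then $\PP(\Psi>\E\Psi+a)\leq e^{-a^2/(2L^2)}$ for all $a>0$.

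\begin{proof}
By Ladyzhenskaya's inequality, for radial $v\in H^1_0(B)$,
\begin{align*}
\|P_Kv\|_{L^4}\leq C_0K^{1/2}\|v\|_{L^2},\qquad\|(1-P_K)v\|_{L^4}\leq C_0K^{-1/2}\|\nabla v\|_{L^2}.
\end{align*}
Let $\rho\leq1$ and $\lambda\geq2C_0$, and set
\begin{align*}
K=\Big(\frac{\lambda}{2C_0\rho}\Big)^2,\qquad\Psi=\|(1-P_K)P_N\phi\|_{L^4}.
\end{align*}
If $\|P_N\phi\|_{L^2}\leq\rho$ and $\|P_N\phi\|_{L^4}>\lambda$, the first bound forces $\Psi>\lambda/2$. By the second, $\Psi$ is a $C_0K^{-1/2}$-Lipschitz function of the real and imaginary parts of $(\sqrt2g_n)_{z_n\leq N}$. Moreover $\E\Psi\lesssim1$ by \eqref{doob}. Concentration with $a=\lambda/4$ therefore gives constants $c,\lambda_0>0$, independent of $N$ and $\rho$, such that
\begin{align*}
\PP\big(\|P_N\phi\|_{L^4}>\lambda,\ \|P_N\phi\|_{L^2}\leq\rho\big)\leq e^{-c\lambda^4/\rho^2},\qquad\lambda\geq\lambda_0.
\end{align*}
Integrating this tail bound proves the proposition whenever $c/\rho^2>\beta/2$.
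\end{proof}

\end{document}
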